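# Stable many-body chaos from perturbed dual-Koopman circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual-Koopman circuits are classical lattices whose single-particle correlations are exactly solvable, owing to a space-time duality that a generic perturbation destroys. We prove that their chaos survives the loss of duality. Take the dual coupled standard map with any kick strengths and any nonzero coupling. Every circuit of volume-preserving gates sufficiently close to it, dual or not, is exponentially mixing for smooth local observables of any width. It heats high-temperature Gibbs states to infinite temperature exponentially fast, and if periodic in time it is a Kolmogorov system. Inside the light cone, correlations are at most of the order of the perturbation and decay exponentially with the distance from the cone. This gives an open set of chaotic Hamiltonian lattices with an integrable lattice on its boundary.

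---

Chaos in many-body systems can rarely be derived from the equations of motion. Dual-unitary circuits [1,2], whose gates remain unitary when space and time are exchanged, are an important exception. Their classical versions are the dual-Koopman [3] or dual-symplectic [4] circuits, anticipated by the particle-time duality of Ref. [5]. In these, single-particle correlations vanish inside the light cone and are given on it by a one-particle map. For coupled standard maps, Lakshminarayan [3] found from the spectrum of this map, partly analytically and partly numerically, that such correlations decay however weak the coupling is. Is the lattice then mixing for all local observables? And does the chaos persist when duality, an exact constraint on the gate, is broken?

The second question has been studied mainly for quantum circuits. Kos, Bertini and Prosen [6] obtained a path sum for correlations in perturbed dual-unitary circuits, rigorously for classes of noise-averaged circuits and with numerical support for clean ones. The stability of spectral statistics has been proposed as a hypothesis [7]. On the classical side, the established theory of coupled map lattices [8] assumes expanding or uniformly hyperbolic local maps. Kapustin [9] recently proved thermalization of very general states for lattices of torus automorphisms, by an argument that uses their linearity.

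In this work we answer both questions affirmatively, for deterministic nonlinear circuits that can be arbitrarily close to integrable. A particle moving along a light ray meets partners that are independent and uniformly distributed in equilibrium, so it experiences a product of random maps. Such products can drive every function to fine scales, as expressed by the decay of a negative Sobolev norm. This effect was established under general hypotheses by Bedrossian, Flynn and Punshon-Smith [10], and related spectral and stability results are due to DeWitt and Dolgopyat [11]. We prove the required estimate for the standard map gate, and show that it closes a recursion for all many-body observables, with or without duality.

Let the phase space of a particle be the two-torus $T$ of unit area. A *gate* is a volume-preserving $C^2$ diffeomorphism of $T\times T$, for instance a canonical transformation. We regard its left input $u$ and right input $v$ as crossing each other, and write
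$$
\Phi(u,v)=\big(g_u(v),\,f_v(u)\big). \tag{1}
$$
The gate is *dual* if all the maps $f_v$ and $g_u$ are area-preserving diffeomorphisms. Such gates satisfy the duality conditions of Refs. [3,4]. Throughout, $\mathbb E$ is the average over the uniform (Liouville) measure and $\|\cdot\|$ is its $L^2$ norm.

Fix $0<s<1$. For a function $\varphi$ on $T$ with mean $\bar\varphi$ and Fourier coefficients $\hat\varphi_\ell$, $\ell\in\mathbb Z^2$, put
$$
[\varphi]^2=\sum_{\ell\ne0}|\ell|^{-2s}|\hat\varphi_\ell|^2 . \tag{2}
$$
This ignores constants and is small when $\varphi$ oscillates rapidly. We have $[\varphi]\le\|\varphi\|$, and by the Cauchy–Schwarz inequality
$$
\Big|\int_T(\varphi-\bar\varphi)\,\rho\Big|\le[\varphi]\,\|\nabla\rho\| . \tag{3}
$$
We call a smooth dual gate *contracting* if, for some $s$ and $n_0$ and for all $\varphi$,
$$
\mathbb E\,[\varphi\circ g_{u_1}\circ\cdots\circ g_{u_{n_0}}]^2\le\tfrac14[\varphi]^2 , \tag{4}
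$$
where the $u_i$ are independent and uniform, and if the same holds for the maps $f_v$. The light-cone maps of Ref. [3] describe the average of such a composition, whereas Eq. (4) concerns its mean square.

Our example is the dual gate $(q_1,p_1,q_2,p_2)\mapsto(q_1',p_1',q_2',p_2')$ given by
$$
\begin{aligned}
p_1'&=p_2-V_2'(q_2)-W'(q_1+q_2), & q_1'&=q_2+p_1',\\
p_2'&=p_1-V_1'(q_1)-W'(q_1+q_2), & q_2'&=q_1+p_2',
\end{aligned} \tag{5}
$$
with smooth periodic potentials $V_1,V_2,W$. The dual coupled standard map [3] has $V_i=-(\alpha_i/4\pi^2)\cos2\pi q$ and $W=-(b/4\pi^2)\cos 2\pi q$. We prove below that *this gate is contracting whenever $W$ is not constant*, and so for all $\alpha_i$ and all $b\neq0$.

Its duality is easily broken. Precede it, for example, by the canonical map $q_i\mapsto q_i+(\delta/2\pi)\sin2\pi(p_1+p_2)$, which couples the momenta. The Jacobian of $g_u$ becomes $1-\delta\cos[2\pi(p_1+p_2)]\,W''$, with $W''$ evaluated at the shifted positions. The gate is then not dual for any $\delta\ne0$.

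Contraction, in contrast, is robust. Consider gates within a small $C^2$ distance $\varepsilon$ of a contracting gate $\Phi_0$. Constants $C,C_1,\dots$ will depend only on $\Phi_0$. The maps $g_u$ are still diffeomorphisms. If $J_u$ is the density of the image of the uniform measure under $g_u$, then
$$
\int_T J_u\,du=1,\qquad \|\nabla J_u\|\le C\varepsilon , \tag{6}
$$
where the first identity holds because the gate preserves volume.

A composition of $n_0$ perturbed maps equals $\Psi_0\circ\chi$, where $\Psi_0$ is the unperturbed composition and $\chi$ is within $C\varepsilon$ of the identity in $C^2$. The transport of mean-zero densities by $\chi$ has norm $1+O(\varepsilon)$ for both $\|\rho\|$ and $\|\nabla\rho\|$. By interpolation the same holds for the norm $(\sum|\ell|^{2s}|\hat\rho_\ell|^2)^{1/2}$, which is dual to Eq. (2). Hence $[\psi\circ\chi]^2\le2[\psi]^2$ for all $\psi$ when $\varepsilon$ is small, and Eq. (4) persists with $1/2$ in place of $1/4$. By the same interpolation, a single map increases $[\varphi]$ by at most a constant factor. Iterating over independent blocks, with $\gamma=(\ln2)/8n_0$, gives
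$$
\big(\mathbb E\,[\varphi\circ g_{u_1}\circ\cdots\circ g_{u_k}]^2\big)^{1/2}\le Ce^{-4\gamma k}[\varphi]. \tag{7}
$$
The $k$ maps may come from different gates, and Eqs. (6) and (7) hold for the $f_v$ as well.

We now build the infinite brick-wall circuit, with particles $\xi_j$ at integer and half-integer sites $j$ and two layers per unit time. Label by $a$ the right mover starting at site $-a$, and by $c$ the left mover starting at site $c+\frac12$. They meet at the gate $(a,c)$, which acts at time $t=(a+c)/2$ on the sites $x=(c-a)/2$ and $x+\frac12$. We call $x$ the position of the gate. Its inputs $u(a,c)$ and $v(a,c)$ obey
$$
u(a,c+1)=f_{v(a,c)}\big(u(a,c)\big),\qquad v(a+1,c)=g_{u(a,c)}\big(v(a,c)\big). \tag{8}
$$
The dynamics is invertible, so these variables are also defined at negative times. Let $\mathcal P(a,c)$ be the $\sigma$-algebra generated by the inputs of all gates $(a',c')$ with $a'<a$ and $c'<c$. It records the entire history within a backward light cone.

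An initial state $h$ is specified by its marginal densities $h_I$ on finite intervals $I$ of $|I|$ sites, and $\langle\cdot\rangle_h$ denotes its averages. We allow signed densities, so that correlation functions are included. Our main result is the following.

**Theorem.** *Let $\Phi_0$ be a contracting dual gate, such as Eq. (5) with nonconstant $W$. There are $\varepsilon_0,\gamma,C>0$ such that the statements below hold for every circuit whose gates are within $C^2$ distance $\varepsilon\le\varepsilon_0$ of $\Phi_0$. The gates may vary in space and time. Let $O$ be any square-integrable function of the $2w$ inputs of $w$ adjacent gates at time $t\geq0$, with mean position $x$.*

*(a) If $t-|x|\ge2w$, then for every square-integrable $G$ measurable with respect to $\mathcal P(1,1)$, the backward cone of the gate at the origin,*
$$
|\mathbb E(OG)-\mathbb EO\;\mathbb EG|\le C\varepsilon\, e^{\gamma(4w-t+|x|)}\,\|O\|\,\|G\|. \tag{9}
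$$

*(b) Suppose that for some $A$, all intervals $I$ and all $j\in I$,*
$$
\|h_I\|+\|\nabla_{\xi_j}h_I\|\le Ae^{\gamma|I|/2}. \tag{10}
$$
*Then for every $x$,*
$$
\big|\langle O\rangle_h-\langle1\rangle_h\,\mathbb EO\big|\le CA\,e^{\gamma(3w-2t)}\,\|O\| . \tag{11}
$$

*(c) If the gates are the same in every period, the circuit with the Liouville measure is a Kolmogorov automorphism.*

At $\varepsilon=0$, part (a) recovers the vanishing of correlations inside the cone [3,4]. Part (b) goes beyond those works even at $\varepsilon=0$. Taking $h$ to be any $C^1$ local observable shows that its correlations with observables of any width decay exponentially, on the cone as well as inside it. The rate does not depend on the widths.

Part (b) also covers Gibbs states with weight $\exp(-\sum_jH_j)$, where each $H_j$ depends on at most $r_0$ consecutive sites starting at $j$, has uniformly bounded gradient, and satisfies $|H_j|\le\gamma/4$. Indeed, conditioning on the sites outside $I$ gives $h_I\le e^{\gamma(|I|+r_0)/2}$, and $|\nabla_{\xi_j}h_I|$ is at most a constant times $h_I$. For these states Eq. (11) says that the density on $2w$ sites converges to the uniform one in $L^2$, even if $w$ grows like $t/2$. Part (c) implies mixing of all orders, and countable Lebesgue spectrum of the many-body Koopman operator on mean-zero functions [12].

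The proof follows an observable backwards in time, one light ray at a time. For $\tau=a+c\ge0$ and $0\le m,n\le\tau$, consider the variables on the two rays descending from $(a,c)$,
$$
Z_{a,c}^{m,n}=\big(u(a-1,c),\dots,u(a-m,c);\ v(a,c-1),\dots,v(a,c-n)\big). \tag{12}
$$
Let $I(a,c)=\{-a+\frac12,\dots,c\}$, an interval of $2\tau$ sites. The list $Z_{a,c}^{\tau,\tau}$ is obtained from the initial data on $I(a,c)$ by applying the gates with $a'<a$, $c'<c$ and $a'+c'\ge0$. Its entries are therefore independent and uniform under $\mathbb E$. This uses only the preservation of volume.

Similarly, the triangle of gates above the support of $O$ maps that support bijectively onto $Z_{a,c}^{w,w}$, where
$$
a+c=2t+w+1,\qquad c-a=2x. \tag{13}
$$
It therefore suffices to bound
$$
N(a,c;r)=\sup|\langle F\rangle_h| , \tag{14}
$$
where $F$ ranges over functions of $Z^{m,n}_{a,c}$ with $m+n\le r$, $\mathbb EF=0$ and $\|F\|\le1$. Clearly
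$$
N(a,c;0)=0,\qquad N(a,c;r)\le\|h_{I(a,c)}\|. \tag{15}
$$

Let $D(a,c)$ be the larger of the norms $\|\nabla_{\xi_j}h_{I(a,c)}\|$ for $j=-a+1$ and $j=c-\frac12$. These are the starting sites of the right mover $a-1$ and the left mover $c-1$. We claim that for $1\le r<\tau$,
$$
\begin{aligned}
N(a,c;r)\le{}&\max_{(a',c')}\Big\{N(a',c';r-1)+C_1\varepsilon\sum_{k\ge1}e^{-4\gamma k}N(a',c';r-1+k)\Big\}\\
&+C_1e^{-4\gamma(\tau-r)}D(a,c),
\end{aligned} \tag{16}
$$
where $(a',c')$ is $(a,c-1)$ or $(a-1,c)$.

To prove this, take $F$ as in Eq. (14) and suppose $n\ge1$. The case $n=0$, $m\geq1$ follows by exchanging right and left movers. Undo the $m$ gates $(a-1,c-1),\dots,(a-m,c-1)$, which is a volume-preserving change of variables. This gives $F=\varphi_0(v(a-m,c-1))$, where $\varphi_0$ is a function on $T$ that depends on the parameters $Z_{a,c-1}^{m,n-1}$. It satisfies $\mathbb E\bar\varphi_0=0$ and $\mathbb E\int_T|\varphi_0|^2\le1$.

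Follow this left mover back through its remaining $K=\tau-1-m\ge\tau-r$ collisions. For $1\le k\le K$ put
$$
u_k=u(a-m-k,c-1),\qquad\varphi_k=\varphi_{k-1}\circ g_{u_k}.
$$
Then $\varphi_k$ depends on the parameters $Z_{a,c-1}^{m+k,n-1}$, and $F=\varphi_K(\xi_{c-1/2})$. Under $\mathbb E$, the $u_k$ are uniform and independent of each other and of $\varphi_0$. So Eq. (7), applied conditionally on $\varphi_0$, gives $(\mathbb E[\varphi_k]^2)^{1/2}\le Ce^{-4\gamma k}$. Now decompose
$$
F=\bar\varphi_0+\sum_{k=1}^K\Delta_k+\big(\varphi_K(\xi_{c-1/2})-\bar\varphi_K\big), \tag{17}
$$
where
$$
\Delta_k=\bar\varphi_k-\bar\varphi_{k-1}=\int_T(\varphi_{k-1}-\bar\varphi_{k-1})\,J_{u_k}.
$$

The first term is a mean-zero function of $Z_{a,c-1}^{m,n-1}$ of norm at most one. It contributes at most $N(a,c-1;r-1)$.

Each $\Delta_k$ is a function of $Z_{a,c-1}^{m+k,n-1}$. Its average over $u_k$ vanishes by Eq. (6). Equations (3) and (6) give $|\Delta_k|\le C\varepsilon[\varphi_{k-1}]$, so $\|\Delta_k\|\le C_1\varepsilon e^{-4\gamma k}$. These terms produce the sum in Eq. (16).

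In the last term, the parameters of $\varphi_K$ depend only on the sites of $I(a,c-1)$, which do not include $c-\frac12$. We integrate against $h_{I(a,c)}$ over $\xi_{c-1/2}$ first, using Eq. (3), and then apply Cauchy–Schwarz in the other variables. The result is at most $(\mathbb E[\varphi_K]^2)^{1/2}D(a,c)$, which proves Eq. (16).

For a dual gate every $\Delta_k$ vanishes. Otherwise $\Delta_k$ transfers the observable from one light ray to the crossing rays, much like a turn in the paths of Ref. [6]. Here no contribution is discarded: a transfer that widens the observable is paid for by the factor $\varepsilon e^{-4\gamma k}$.

To solve the recursion, choose $\varepsilon_0$ so small that
$$
1+C_1\varepsilon_0/(e^{2\gamma}-1)\le e^{\gamma/2}.
$$
Suppose that $N(a',c';r')\le Be^{2\gamma r'-\gamma(p-1)}$ for some $B$ and $p$, all $r'$, and both choices of $(a',c')$. Summing the geometric series, the braces in Eq. (16) are then at most
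$$
e^{-\gamma/2}\,Be^{2\gamma r-\gamma p}. \tag{18}
$$

For part (b) we show, by induction on $\tau$, that $N(a,c;r)\le Be^{2\gamma r-\gamma\tau}$ with $B=(1+C_1)A/(1-e^{-\gamma/2})$. For $r=0$ or $r\ge\tau$ this follows from Eqs. (10) and (15), because $\|h_{I(a,c)}\|\le Ae^{\gamma\tau}$. For $1\le r<\tau$, the last term in Eq. (16) is at most
$$
C_1Ae^{-4\gamma(\tau-r)+\gamma\tau}\le C_1Ae^{2\gamma r-\gamma\tau}.
$$
Adding Eq. (18) with $p=\tau$ closes the induction. Setting $r=2w$ and using Eq. (13) gives Eq. (11).

For part (a), first let $h=G$ depend only on the initial data in $I(a_0,c_0)$, where $a_0+c_0\ge0$. Put $d=\min(a-a_0,c-c_0)$. If $1\le r\le d$, then $r<\tau$. Also $D(a,c)=0$, since both sites in its definition lie outside $I(a_0,c_0)$. If instead $r>d$, Eq. (15) gives $N\le\|G\|$. As $d$ drops by at most one in each step, induction with Eq. (18) and $p=d$ yields
$$
N(a,c;r)\le\|G\|e^{2\gamma r-\gamma d}\quad\text{for all }r.
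$$
Insert this bound only into the sum over $k$ in Eq. (16). For $1\le r\le d$ we get
$$
N(a,c;r)\le\max_{(a',c')}N(a',c';r-1)+C\varepsilon\|G\|e^{2\gamma r-\gamma d}.
$$
Iterating $r$ times reaches $N(\cdot\,;0)=0$, and each step gains a factor $e^{-\gamma}$ in the last term. Hence
$$
N(a,c;r)\le C_2\varepsilon\|G\|e^{2\gamma r-\gamma d}\qquad(r\le d). \tag{19}
$$

This bound does not depend on where the initial time is placed. A function of finitely many variables of $\mathcal P(1,1)$ is of the kind just treated once the initial time is moved far enough back, with $(a_0,c_0)$ the relabelled apex $(1,1)$. Such functions are dense in $L^2(\mathcal P(1,1))$. Equation (13) gives $d\ge t-|x|$, and Eq. (9) follows with $r=2w$.

For part (c), one period of the dynamics shifts $\mathcal P(k,k)$ to $\mathcal P(k+1,k+1)$. These $\sigma$-algebras increase with $k$ and generate all events. Let $G\in L^2$ be measurable with respect to every one of them. Applying Eq. (19) with apex $(k,k)$ and letting $k\to-\infty$ shows that $G$ is uncorrelated with every local observable, so $G$ is constant. The intersection of the $\mathcal P(k,k)$ is therefore trivial, which is the Kolmogorov property.

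We return to the gate in Eq. (5) and prove that it is contracting. Both $f_v$ and $g_u$ have the form
$$
S_\eta(q,p)=(q+p',p'),\qquad p'=p-V'(q)-W'(q+\eta), \tag{20}
$$
where $\eta$, the position of the partner, is uniform on the circle. Mixing for a related randomization of the standard map is studied in Ref. [13]. Write $\Psi_n=S_{\eta_1}\circ\cdots\circ S_{\eta_n}$. The proof has three steps: tangent vectors grow on average, this damps high frequencies, and no finite family of functions escapes the damping.

The first step is to find $n$ such that
$$
\min_{\xi\in T,\ |e|=1}\mathbb E\ln|D\Psi_n^{-1}(\xi)\,e|>0. \tag{21}
$$
We follow the approach of Refs. [14]. With $\xi=(q,p)$ and $\tilde q=q-p$, the derivative of $S_\eta^{-1}$ is
$$
M_\eta(\xi)=\begin{pmatrix}1&0\\V''(\tilde q)+W''(\tilde q+\eta)&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}. \tag{22}
$$
Suppose Eq. (21) fails for every $n$. Consider the Markov chain of a point and a tangent line, $(\xi,e)\mapsto(S_\eta^{-1}\xi,M_\eta(\xi)e)$. For each $n$, start it at a minimizer and average its law over the first $n$ steps. By compactness these averages have a weak limit point, which is stationary and has mean logarithmic growth rate at most zero. The same is true of some ergodic component $\pi$. Let $\nu$ be the marginal of $\pi$ on $T$, and let $\pi_\xi$ be the conditional laws of the line. Then
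$$
M_\eta(\xi)\,\pi_\xi=\pi_{S_\eta^{-1}\xi}\quad\text{for almost every }(\xi,\eta). \tag{23}
$$

There are two cases to check. If the top Lyapunov exponent over $\nu$ is positive, a line with nonpositive growth rate must be the Oseledets stable line. The line is independent of the future $\eta$'s, so $\pi_\xi$ is a point mass, and stationarity gives Eq. (23). If the exponents vanish, we use Ledrappier's theorem [15]. It concerns a bounded measurable $SL_2(\mathbb R)$ cocycle $M$ with zero exponents over a probability-preserving map $\sigma$, which need not be invertible. For every invariant measure of the projective cocycle lying over the given probability, the conditional measures satisfy $M(\omega)\pi_\omega=\pi_{\sigma\omega}$ almost everywhere. We apply it with $\omega=(\xi,\eta_1,\eta_2,\dots)$, for which $\pi_\omega=\pi_\xi$, and again obtain Eq. (23).

Fix a $\nu$-typical $\xi$. The range of $W'$ is a nondegenerate interval. The critical values of $W'$ form a null set, as do the values $W'(\tilde q+\eta)$ at which Eq. (23) fails. Any other value in the range is crossed both upwards and downwards, since $W'$ is periodic. So Eq. (23) holds for two phases $\eta,\eta'$ with equal $W'$ and opposite signs of $W''$. These phases give the same image point, but different shears in the first factor of Eq. (22).

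It follows that the image of $\pi_\xi$ under the second factor is invariant under a nontrivial shear. It is therefore concentrated on the fixed line of that shear, spanned by $(0,1)$. Thus $\pi$ is concentrated on the line spanned by $(1,1)$. But every $M_\eta$ sends $(1,1)$ to $(0,1)$, which contradicts stationarity. This proves Eq. (21).

The second step uses the symbol calculation of Refs. [10,11]. Fix this $n$ and write $\Psi=\Psi_n$. The logarithm in Eq. (21) is bounded, so expanding in $s$ shows that, for every sufficiently small $s>0$,
$$
\mathbb E|D\Psi^{-1}(\xi)e|^{-2s}\le\kappa_0<1
$$
uniformly in $\xi$ and unit $e$. By the change of variables formula for pseudodifferential operators [16], $\mathbb E[\varphi\circ\Psi]^2$ is the quadratic form of an operator of order $-2s$. Its principal symbol is $\mathbb E|(D\Psi^{-1}(\xi))^{-\mathsf T}\ell|^{-2s}$. In $SL_2(\mathbb R)$ the inverse transpose is conjugation by a quarter turn, so the symbol is at most $\kappa_0|\ell|^{-2s}$. For $\kappa_0<\kappa<1$ and mean-zero $\varphi$, Gårding's inequality [16] now gives
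$$
\mathbb E[\varphi\circ\Psi]^2\le\kappa[\varphi]^2+C\|\varphi\|^2_{H^{-s-1/2}} . \tag{24}
$$

The third step removes the last term, by an argument of Krein–Rutman type. Let $\mathcal H$ be the Hilbert space of complex mean-zero distributions with norm $[\cdot]$. For a nonnegative bounded quadratic form $Q$ on $\mathcal H$, let $|Q|$ be its supremum on the unit ball, and put $\mathcal LQ(\varphi)=\mathbb E\,Q(\varphi\circ\Psi)$. With $Q_0=[\cdot]^2$, define
$$
R=\lim_{k\to\infty}|\mathcal L^kQ_0|^{1/k},
$$
which exists by submultiplicativity. Since $\mathcal L^kQ_0(\varphi)=\mathbb E[\varphi\circ\Psi_{kn}]^2$, we need only show that $R<1$. Equation (4) then holds for both families of maps, with a common small $s$ and a suitable large $n_0$.

Suppose $R\ge1$. For $\zeta>R$, the form $Q_\zeta=\sum_{k\ge0}\zeta^{-k}\mathcal L^kQ_0\ge Q_0$ satisfies
$$
\mathcal LQ_\zeta=\zeta(Q_\zeta-Q_0)\le\zeta(1-|Q_\zeta|^{-1})\,Q_\zeta . \tag{25}
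$$
Iterating gives $R\le\zeta(1-|Q_\zeta|^{-1})$, so $|Q_\zeta|\to\infty$ as $\zeta\downarrow R$. Along a sequence of such $\zeta$, the forms $\tilde Q_\zeta=Q_\zeta/|Q_\zeta|$ converge pointwise to a form $Q_*$. Equation (25) and dominated convergence give $\mathcal LQ_*=RQ_*$.

This limit is not zero. Choose unit vectors $\varphi_\zeta$ with $\tilde Q_\zeta(\varphi_\zeta)\to1$, and pass to a subsequence along which they converge weakly to some $\varphi$. The differences $\psi_\zeta=\varphi_\zeta-\varphi$ satisfy $\limsup[\psi_\zeta]\le1$, and they tend to zero in $H^{-s-1/2}$ by compactness. By Eqs. (24) and (25),
$$
\tilde Q_\zeta(\psi_\zeta)\le\mathcal L\tilde Q_\zeta(\psi_\zeta)+o(1)\le\mathcal LQ_0(\psi_\zeta)+o(1)\le\kappa+o(1).
$$
The triangle inequality then gives $Q_*(\varphi)^{1/2}\ge1-\kappa^{1/2}>0$.

Mean-zero $L^2$ functions embed densely and compactly in $\mathcal H$. On them, $Q_*$ is therefore the form of a nonzero compact positive operator. Let $\Lambda>0$ be its largest eigenvalue and $E$ the corresponding finite-dimensional eigenspace. Composition with $\Psi$ is unitary on $L^2$, so for $\varphi\in E$ with $\|\varphi\|=1$,
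$$
R\Lambda=\mathbb E\,Q_*(\varphi\circ\Psi)\le\Lambda .
$$
Equality must hold. Thus $E$ is invariant under composition with almost every $\Psi$, and by continuity with every $\Psi$. Being finite-dimensional, it is also invariant under their inverses.

Compare two such maps that differ only in $\eta_n$. This shows that $E$ is invariant under the commuting shears
$$
(q,p)\mapsto\big(q,\ p+W'(q+\eta)-W'(q)\big). \tag{26}
$$
Hence $E$ has a basis of joint eigenfunctions $\sum_k\phi_k(q)e^{2\pi ikp}$. Suppose that in one of them some $\phi_k$ with $k\ne0$ is nonzero on a set $X$ of positive measure. After removing a null set from $X$, the phase $\exp\{2\pi ik[W'(q+\eta)-W'(q)]\}$ is independent of $q\in X$ for all rational $\eta$, and so for all $\eta$. Differentiating in $\eta$ shows that $W''$ is invariant under every translation in $X-X$, a set that contains an interval. Then $W''$ is constant, and so is the periodic function $W$, contrary to assumption. The functions in $E$ therefore depend on $q$ alone.

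Next compare two maps that differ only in $\eta_1$. This shows that the functions $\varphi(q+p,p)$, $\varphi\in E$, also form a space invariant under Eq. (26). They too must be independent of $p$. So $E$ consists of constants, which is impossible for a nonzero space of mean-zero functions. Thus $R<1$, and the gate is contracting. This completes the proof of the Theorem.

For $\alpha_1=\alpha_2=0$ and $b\to0$, the gates tend to the swap of two free rotors. The neighborhoods given by the Theorem thus form an open set with an integrable circuit on its boundary. On a ring of fixed length, the KAM theorem excludes ergodicity once $b$ is small enough, although Eq. (11) holds there until the light cone wraps around. The thermodynamic limit is essential to the result.

The compactness arguments give no estimate of how $\varepsilon_0$ and $\gamma$ depend on $b$. We have not treated low-temperature states, nor shown that the perturbed circuits are Bernoulli. The perfect cat-map gate of Ref. [3] is also not covered, because its maps $f_v$ and $g_u$ are isometries. Finally, Eq. (7) has no direct analogue at finite Hilbert-space dimension, where an operator cannot escape to arbitrarily fine scales. Whether the quantized circuits are stable uniformly in the semiclassical limit is a natural next question.

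---

[1] B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **123**, 210601 (2019).

[2] B. Bertini, P. W. Claeys and T. Prosen, *Exactly solvable many-body dynamics from space-time duality*, arXiv:2505.11489.

[3] A. Lakshminarayan, *Solvable models of many-body chaos from dual-Koopman circuits*, arXiv:2307.04950.

[4] A. Christopoulos, A. De Luca, D. Kovrizhin and T. Prosen, *Dual symplectic classical circuits: An exactly solvable model of many-body chaos*, arXiv:2307.01786.

[5] B. Gutkin and V. Osipov, Nonlinearity **29**, 325 (2016).

[6] P. Kos, B. Bertini and T. Prosen, Phys. Rev. X **11**, 011022 (2021).

[7] J. Riddell, C. von Keyserlingk, T. Prosen and B. Bertini, *Structural stability hypothesis of dual unitary quantum chaos*, arXiv:2402.19096.

[8] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988); G. Keller and C. Liverani, Commun. Math. Phys. **262**, 33 (2006).

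[9] A. Kapustin, *On thermalization in many-body classical Floquet systems*, arXiv:2603.13631.

[10] J. Bedrossian, P. Flynn and S. Punshon-Smith, *Negative regularity mixing for random volume preserving diffeomorphisms*, arXiv:2410.19251.

[11] J. DeWitt and D. Dolgopyat, *Conservative coexpanding on average diffeomorphisms*, arXiv:2503.06855.

[12] I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, *Ergodic Theory* (Springer, 1982).

[13] Z. Liu and Y. Shi, *Quantitative exponential mixing for the randomized Chirikov standard map*, arXiv:2605.20702.

[14] P. N. Chung, *Stationary measures and orbit closures of uniformly expanding random dynamical systems on surfaces*, arXiv:2006.03166; R. Potrie, *A remark on uniform expansion*, arXiv:2103.02364.

[15] F. Ledrappier, in *Lyapunov Exponents*, Lecture Notes in Mathematics 1186 (Springer, 1986), p. 56; M. Viana, *Lectures on Lyapunov Exponents* (Cambridge University Press, 2014), Ch. 7.

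[16] M. E. Taylor, *Pseudodifferential Operators* (Princeton University Press, 1981), Ch. II.
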